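\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\def\<{\langle}
\def\>{\rangle}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\op{{\rm op}}
\def\tr{{\rm tr}}
\def\rk{{\rm rk}}
\def\re{{\rm Re}\,}

\begin{document}

\title{Convex sets of kernel operators and sharp bounds for the spectral regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an effective version of Szegedy's spectral regularity lemma in which the remainder is small in operator norm and all three parts have the symmetries of the kernel. The same bound holds in every closed convex set of kernels that is bounded by $1$ and invariant under measure preserving maps, and in this generality we show that it is optimal. In particular, for error functions such as $\epsilon^{121}\lambda$ the true bound is a tower of height $(1+o(1))\epsilon^{-2}$, and even a constant error function requires height $\Theta(\epsilon^{-2})$. For the unit ball of $L_\infty$ we prove a lower bound with the same number of iterations and a superpolynomial loss in each of them.
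\end{abstract}

\tableofcontents

\section{Introduction}

In graph limit theory a large dense graph is modeled by a bounded symmetric function of two variables, and regularity lemmas become approximation theorems for such functions (see \cite{LSz}). Szegedy \cite{Sz} found a version of the strong regularity lemma \cite{AFKS} in which the approximation is read off from the spectrum. It splits a self adjoint kernel $M$ with $\|M\|_\infty\leq1$ as $S+E+R$. Here $S$ is the part of $M$ belonging to the eigenvalues larger than some level $\lambda$ in absolute value, $\|E\|_2\leq\epsilon$, $\|R\|_\square\leq F(\lambda)$ for a prescribed function $F$, and $\|S+E\|_\infty\leq1$. The level $\lambda$ is at least a constant $\delta>0$ that does not depend on $M$. Szegedy also remarked that the unit ball of $L_\infty$ can be replaced by any bounded closed convex set $C$ that is invariant under measure preserving maps: if $M\in C$ then one can achieve $S+E\in C$. We call this the convex form of the lemma. His proof is by compactness and gives no value for $\delta$.

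If the condition on $S+E$ is dropped then the pigeonhole principle applied to the eigenvalues suffices, and $\delta$ is obtained by iterating $F$ about $\epsilon^{-2}$ times. This argument appears in Tao's spectral proof of the regularity lemma \cite{Tao2} (see also \cite{Tao1}). For polynomial $F$ it gives a doubly exponential bound. The tower type lower bounds of Gowers \cite{Gow} and of Fox and Lov\'asz \cite{FL}, and the bounds of Conlon and Fox \cite{CF}, count the classes of a partition. Passing from eigenvectors to a partition costs an exponential, so these results leave open the possibility that for polynomial $F$ the spectral lemma is far more efficient.

We determine the bound in the convex form. Let $\delta(F,\epsilon)$ be the best constant that works for all $C$ contained in the unit ball, and put
$$\Phi_a(\lambda)=\exp\bigl(-a/\min(F(\lambda),\lambda)^2\bigr).$$
Our main result (theorems \ref{upper} and \ref{lower}) gives constants $A,c>0$, depending only on $\epsilon$, such that
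$$\Phi_A^{\lfloor\epsilon^{-2}\rfloor}(1)\ \leq\ \delta(F,\epsilon)\ \leq\ \Phi_c^{\lceil\epsilon^{-2}\rceil-1}(1)$$
for every non decreasing $F$ with $F(\lambda)\leq\min(\lambda,c)$. Exponents denote iteration, and the two exponents are equal unless $\epsilon^{-2}$ is an integer. If $F(\lambda)\leq\lambda$ is not assumed then the number of iterations is still determined up to an absolute constant factor. Thus the convex form is of tower type even for linear or constant $F$.

The decomposition comes from smoothing $M$ with a Markov kernel canonically attached to it. For this we use the Gaussian channel by which El Alaoui and Montanari \cite{EM} proved Eldan's decomposition theorem for measures \cite{El}. It makes $R$ small in operator norm, and it makes $E$ and $R$, as well as $S$, invariant under the symmetries of $M$.

The main work is the matching example. It consists of about $\epsilon^{-2}$ Hadamard layers. Each is accompanied by a faint ``marker'' whose rank is only logarithmic in the rank of the layer. We show that an average of rearrangements that keeps the marker has to keep the layer too. The use of random codes on a tower of scales goes back to Gowers \cite{Gow}. Here the codes have to be rigid against all measure preserving maps.

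In the last part we return to the unit ball. We prove a lower bound with the same number of iterations, and show that the condition $\|S+E\|_\infty\leq1$ alone causes a superpolynomial loss in every iteration. So the pigeonhole bound fails already for the original statement. For this particular set we do not determine the exact size of the loss. We show that a quasi-polynomial upper bound on it would settle a long standing problem in communication complexity.

\subsection{Kernel operators and admissible sets}

Let $(V,\mu)$ be a separable probability space and let $\mathcal{H}$ be the complex space $L_2(V)$ with $(f,g)=\E(\overline{f}g)$. A kernel is an element $K$ of $L_2(V\times V)$, identified with the operator $Kf(x)=\E_y K(x,y)f(y)$. The scalar product of kernels is written $\<K,K'\>$. We write $\|K\|_\op$ for the operator norm, $\|K\|_\tr$ for the sum of the singular values, and $\|K\|_\square$ for the supremum of $|(f,Kg)|$ over $\|f\|_\infty,\|g\|_\infty\leq1$. We use the standard inequalities
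$$\|K\|_\square\leq\|K\|_\op,\qquad |\<K,K'\>|\leq\|K\|_\tr\|K'\|_\op,\qquad \|K\|_\tr\leq\sqrt{\rk(K)}\,\|K\|_2.$$

Let $\M$ be the set of self adjoint kernels with $\|M\|_\infty\leq1$. For $M\in\M$ and $\lambda>0$ let $[M]_\lambda$ be the part of the spectral decomposition of $M$ with eigenvalues of absolute value greater than $\lambda$. The squares of the eigenvalues add up to at most $1$, and so
\begin{equation}\label{trunc}
\rk([M]_\lambda)\leq\lambda^{-2},\qquad\|[M]_\lambda\|_\tr\leq\lambda^{-1},\qquad\|M-[M]_\lambda\|_\op\leq\lambda.
\end{equation}

For a measure preserving map $\psi:V\to V$ let $K^\psi(x,y)=K(\psi(x),\psi(y))$. Then $K^\psi=U_\psi KU_\psi^*$, where $U_\psi f=f\circ\psi$ is an isometry. Hence $K\mapsto K^\psi$ preserves operator products and non zero singular values, and $[M^\psi]_\lambda=([M]_\lambda)^\psi$.

\begin{definition}
Let $V=[0,1]$. A set $C\subseteq\M$ is admissible if it is convex, closed in $L_2$, and $M^\psi\in C$ for all $M\in C$ and all measure preserving $\psi$.
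\end{definition}

Examples are $\M$ itself, the graphons, and the positive semidefinite graphons. An {\it error function} is a non decreasing function $F:(0,1]\to(0,\infty)$. It may depend on $\epsilon$, which is always a number in $(0,1)$.

\begin{definition}
An $(F,\epsilon)$-decomposition of $M\in\M$ at level $\lambda\in(0,1]$ is a decomposition $M=S+E+R$ into self adjoint kernels with
$$S=[M]_\lambda,\qquad\|E\|_2\leq\epsilon,\qquad\|R\|_\square\leq F(\lambda).$$
We denote by $\delta(F,\epsilon,C)$ the supremum of the numbers $\delta$ such that every $M\in C$ has an $(F,\epsilon)$-decomposition at some level $\lambda\geq\delta$ with $S+E\in C$. The infimum of $\delta(F,\epsilon,C)$ over the admissible sets $C$ is $\delta(F,\epsilon)$.
\end{definition}

Theorem 2 of \cite{Sz} says that $\delta(F,\epsilon,\M)>0$, and the remark after it says that $\delta(F,\epsilon,C)>0$ for each admissible $C$. For a given $F$ and $a>0$ we put
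$$F_*(\lambda)=\min(F(\lambda),\lambda),\qquad\Phi_a(\lambda)=\exp(-a/F_*(\lambda)^2).$$
The map $\Phi_a$ is non decreasing in $\lambda$ and decreasing in $a$, so its iterates $\Phi_a^k(1)$ are non increasing in $a$. Logarithms are natural.

\subsection{Gaussian smoothing}

A {\it Markov kernel} is a bounded symmetric function $T:V\times V\to[0,\infty)$ with $\E_yT(x,y)=1$ for almost every $x$. The values of $TMT$ are averages of values of $M$, so $M\in\M$ implies $TMT\in\M$. The next lemma extends this to admissible sets. Its proof is the classical approximation of Markov operators by measure preserving maps \cite{Br}; see \cite{DGHRR} for related weak limits of graphons.

\begin{lemma}\label{member}
If $C$ is admissible, $M\in C$ and $T$ is a Markov kernel, then $TMT\in C$.
\end{lemma}

\begin{proof}
Let $\mathcal{P}_m$ be the partition of $[0,1]$ into $2^m$ equal intervals. Cut every $I\in\mathcal{P}_m$ into intervals $I_J$, $J\in\mathcal{P}_m$, of length $\int_{I\times J}T$. For each $J$ the set $\bigcup_II_J$ has measure $\mu(J)$, so there is an interval exchange $\psi_m$ that maps it onto $J$ for every $J$. Put $U_m=U_{\psi_m}$. We have $(f,U_mg)=(f,Tg)$ for $\mathcal{P}_m$-measurable $f,g$. Hence $U_m$ and $U_m^*$ tend to $T$ in the weak operator topology. Since $M$ is compact,
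$$(f,M^{\psi_m}g)=(U_m^*f,MU_m^*g)\to(Tf,MTg)$$
for all $f,g\in\mathcal{H}$. Thus the bounded sequence $M^{\psi_m}$ tends to $TMT$ weakly in $L_2(V\times V)$. A closed convex set is weakly closed.
\end{proof}

The Markov kernel we need observes the row $M(x,\cdot)$ through Gaussian noise, and then samples a new point from the posterior distribution. The first estimate below is the covariance bound of \cite{El,EM} in operator language.

\begin{lemma}[Gaussian smoothing]\label{smooth}
To every $M\in\M$ and $t>0$ one can assign a Markov kernel $T=T_M$, with $0\leq T\leq I$ as an operator, such that
\begin{enumerate}
\item $\|(I-T)M\|_\op\leq t$,
\item $\|T\|_2\leq\exp(4/t^2)$,
\item $T_{M^\psi}=(T_M)^\psi$ for every measure preserving $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|M|\leq1$ everywhere. Let $\phi_x=\overline{M(x,\cdot)}$, so that $\|\phi_x\|_2\leq1$ and $Mf(x)=(\phi_x,f)$. Regard $\mathcal{H}$ as a real Hilbert space with scalar product $\re(f,g)$, and let $\xi$ be an isonormal Gaussian process on it. Concretely, $\xi(f)=\sum_m\xi_m\re(e_m,f)$, where $\{e_m\}$ is a real orthonormal basis and the $\xi_m$ are independent standard Gaussians. Put $s=t/\sqrt2$ and
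$$L_x=\exp\Bigl(\frac{\xi(\phi_x)}{s}-\frac{\|\phi_x\|_2^2}{2s^2}\Bigr),\qquad L=\E_xL_x,\qquad T(x,y)=\E_\xi\frac{L_xL_y}{L}.$$
The series makes $L_x$ jointly measurable in $x$ and $\xi$. We have $\E_\xi L_x=1$, so $0<L<\infty$ almost surely. The function $T$ is symmetric and non negative, and $\E_yT(x,y)=1$. By Jensen's inequality and a Gaussian integral,
$$T(x,x)\leq\E_y\E_\xi\frac{L_x^2}{L_y}=\E_y\exp\bigl(\|\phi_x-\phi_y\|_2^2/s^2\bigr)\leq\exp(8/t^2).$$
By Cauchy--Schwarz the same bound holds for $T(x,y)$. So $T$ is a Markov kernel and $\|T\|_2^2\leq\|T\|_\infty\|T\|_1\leq\exp(8/t^2)$.

Let $\mathbb{P}$ be the law of the pair $(x,\xi)$ that has density $L_x$ with respect to the product measure. Its first marginal is $\mu$. For $h\in\mathcal{H}$ we have $\E_{\mathbb{P}}(h(x)\,|\,\xi)=\E_x(L_xh(x))/L$, and hence
$$(h,Th)=\E_{\mathbb{P}}\bigl|\E_{\mathbb{P}}(h(x)\,|\,\xi)\bigr|^2.$$
It follows that $0\leq T\leq I$, and that $(h,(I-T)h)\leq\E_{\mathbb{P}}|h(x)-Y|^2$ for every function $Y$ of $\xi$.

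Under $\mathbb{P}$, conditionally on $x$, the variable $s\xi(f)$ is Gaussian with mean $\re Mf(x)$ and variance $s^2\|f\|_2^2$. Take $h=Mf$ and $Y=s\xi(f)+{\rm i}s\xi(-{\rm i}f)$. Using $(I-T)^2\leq I-T$ we get
$$\|(I-T)Mf\|_2^2\leq(h,(I-T)h)\leq2s^2\|f\|_2^2=t^2\|f\|_2^2.$$

Finally, $T$ does not depend on which isonormal process is used. The vector attached to $x$ by $M^\psi$ is $U_\psi\phi_{\psi(x)}$, and $\xi\circ U_\psi$ is again isonormal. Since $\psi$ preserves $\mu$, the last statement follows.
\end{proof}

\subsection{Effective spectral regularity lemma}

\begin{theorem}[Effective spectral regularity lemma]\label{upper}
Let $k\geq\lfloor\epsilon^{-2}\rfloor$ be an integer, let $\eta=(\epsilon-(k+1)^{-1/2})/3$ and let $A=5/\eta^2$. For every error function $F$ and every $M\in\M$ on a separable probability space there is a level $\Phi_A^k(1)\leq\lambda\leq1$ and a decomposition $M=S+E+R$ into self adjoint kernels such that
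\begin{enumerate}
\item $S=[M]_\lambda$,
\item $\|E\|_2\leq\epsilon$,
\item $\|R\|_\square\leq\|R\|_\op\leq F(\lambda)$,
\item $S+E=TMT$ for a Markov kernel $T$; in particular $\|S+E\|_\infty\leq1$, and if $V=[0,1]$ then $S+E$ is in every admissible set that contains $M$,
\item every measure preserving map that fixes $M$ also fixes $S$, $E$ and $R$.
\end{enumerate}
Consequently $\delta(F,\epsilon)\geq\Phi_A^k(1)$.
\end{theorem}

\begin{proof}
Note that $0<\eta<1/3$. Let $\lambda_i=\Phi_A^i(1)$. This sequence decreases, because $\Phi_A(\lambda)\leq\lambda^2/A$. The kernels $[M]_{\lambda_{i+1}}-[M]_{\lambda_i}$, $0\leq i\leq k$, are disjoint parts of the spectral decomposition. So one of them, say $B=[M]_{\lambda_{i+1}}-[M]_{\lambda_i}$, satisfies $\|B\|_2\leq(k+1)^{-1/2}$.

Put $\lambda=\lambda_i$ and $t=\eta F_*(\lambda)$, so that $\lambda_{i+1}=\exp(-5/t^2)$. Let $T$ be given by lemma \ref{smooth} and define
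$$S=[M]_\lambda,\qquad E=TMT-S,\qquad R=M-TMT.$$
Properties 4 and 5 follow from lemmas \ref{member} and \ref{smooth}. From $R=(I-T)M+TM(I-T)$ we get $\|R\|_\op\leq2t\leq F(\lambda)$.

It remains to estimate
$$E=(TST-S)+TBT+T(M-[M]_{\lambda_{i+1}})T.$$
We have $S=M\Pi$ for an orthogonal projection $\Pi$ of rank at most $\lambda^{-2}$, so $\|(I-T)S\|_2\leq t\|\Pi\|_2\leq t/\lambda\leq\eta$. The first term equals $(T-I)ST+S(T-I)$, so its $L_2$ norm is at most $2\eta$. The norm of the second term is at most $(k+1)^{-1/2}$. The norm of the third is at most $\lambda_{i+1}\|T\|_2\leq\exp(-1/t^2)\leq\eta$. These bounds add up to $\epsilon$.
\end{proof}

\subsection{Rigid codes}

We now prepare the example. We need a sign matrix with exponentially many rows in which no relabeling of the columns makes many rows resemble other rows.

\begin{lemma}[Rigid codes]\label{code}
Let $\rho>0$, $n\geq20$, and let $Z$ be a set of size $N$ with $n^3\leq N\leq\exp(\rho^2n/8)$. There is a function $v:Z\times[n]\to\{-1,1\}$ with the following properties.
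\begin{enumerate}
\item As a kernel between the uniform probability spaces $Z$ and $[n]$, it satisfies $\|v\|_\op\leq2/\sqrt n$.
\item For all maps $\sigma:[n]\to[n]$ and $\tau:[n]\to\{-1,1\}$, all but at most $3n$ elements $z\in Z$ satisfy
\begin{equation}\label{rigid}
\Bigl|\frac1n\sum_{r=1}^n\tau(r)v(z,r)v(z',\sigma(r))\Bigr|\leq\rho\qquad\text{for every }z'\neq z.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the entries independently and uniformly. By Hoeffding's inequality, with probability at least $1-n^2e^{-n/2}>1/2$ all off diagonal entries of the $n\times n$ matrix $\E_zv(z,r)v(z,r')$ are at most $1/n$ in absolute value. Then the eigenvalues of this matrix are at most $2$, and $\|v\|_\op^2\leq2/n$.

Suppose that the second property fails for some $\sigma,\tau$. Take $3n$ exceptional elements $z$, and for each of them a partner $\pi(z)\neq z$ violating (\ref{rigid}). Consider the graph on these $3n$ elements whose edges are the pairs $\{z,\pi(z)\}$ lying among them. No subgraph has more edges than vertices, so the graph is $3$-colorable. Hence there is a set $X$ of $n$ exceptional elements with $\pi(X)\cap X=\emptyset$.

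Now fix $\sigma,\tau,X$ and $\pi|_X$, and condition on the rows outside $X$. The $n$ violations are independent events, each of probability at most $2e^{-\rho^2n/2}\leq2N^{-4}$. There are at most $(2n)^nN^{2n}$ choices of the fixed data. So the second property fails with probability at most $(4n/N^2)^n<1/2$.
\end{proof}

\subsection{Markers and Hadamard layers}

In this part $V=[0,1]$ and all kernels are real. Fix an integer $k\geq1$ and a number $0<\beta\leq1/4$. Put
$$\theta=\frac{\beta^2}{100k^2},$$
and let $Q$ be the power of $2$ with $\theta^{-2}\leq Q<2\theta^{-2}$. Let $\N$ be the set of even powers of $Q$ that are at least $\theta^{-8}$. For $n\in\N$ let $N(n)$ be the largest odd power of $Q$ that is at most $\exp(\theta^4n/8)$. Since $\theta^4n\geq\sqrt n$, $Q^2\leq n$ and $n\geq10^8$, we have
\begin{equation}\label{sizes}
n^3\leq\exp(\theta^4n/16)\leq N(n)\leq\exp(\theta^4n/8).
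\end{equation}
In particular $N(n)$ is strictly increasing on $\N$. Thus all the numbers $n$ and $N(n)$ are distinct powers of $Q$.

Let $Z_n$ be the space $\mathbb{F}_2^d$ with $2^d=N(n)$, and let $v_n:Z_n\times[n]\to\{-1,1\}$ be given by lemma \ref{code} with $\rho=\theta^2$. Choose independent, uniformly distributed random variables
$$u:V\to\mathbb{Z}_k,\qquad z_n:V\to Z_n,\qquad j_n:V\to[n]\qquad(n\in\N).$$
The sets $D_i=\{(x,y):u(x)+u(y)\equiv i\ ({\rm mod}\ k)\}$, $1\leq i\leq k$, partition $V\times V$ into symmetric sets of measure $1/k$. We define the {\it Hadamard layers} and the {\it markers} by
$$H_{i,n}(x,y)=1_{D_i}(x,y)(-1)^{z_n(x)\cdot z_n(y)},\qquad G_{i,n}(x,y)=1_{D_i}(x,y)\,v_n(z_n(x),j_n(y)).$$
We call $H_{i,n}$ a block of size $N(n)$, and we call $G_{i,n}$ and its transpose $G_{i,n}^*$ blocks of size $n$.

\begin{lemma}\label{blocks}
A block $K$ of size $s$ satisfies $\|K\|_2=k^{-1/2}$, $\|K\|_\tr\leq\sqrt s$ and $\|K\|_\op\leq2/\sqrt s$. For Hadamard layers $\|K\|_\op\leq1/\sqrt s$. If $K$ and $K'$ are blocks of different sizes then $|\<K,K'^{\psi}\>|\leq2\theta$ for every measure preserving $\psi$.
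\end{lemma}

\begin{proof}
The $L_2$ norm is clear. Without the factor $1_{D_i}$ the kernel has rank at most $s$ and $L_2$ norm $1$. Its operator norm is $1/\sqrt s$ for a Hadamard layer and at most $2/\sqrt s$ for a marker. With $\omega=e^{2\pi{\rm i}/k}$ we have
$$1_{D_i}(x,y)=\frac1k\sum_{r=1}^k\omega^{r(u(x)-i)}\,\omega^{ru(y)}.$$
So multiplication by $1_{D_i}$ is an average of multiplications by unitary operators from the two sides. It increases neither the trace norm nor the operator norm. Two different sizes have ratio at least $Q$. Using the trace norm of the smaller block and the operator norm of the larger one, we get the bound $2/\sqrt Q\leq2\theta$.
\end{proof}

For blocks of the same size we use rigidity. The next lemma says that a marker cannot be imitated by a transposed marker, and that a map which nearly preserves a marker nearly preserves its Hadamard layer.

\begin{lemma}\label{same}
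Let $1\leq i,l\leq k$, let $n\in\N$ and let $\psi$ be measure preserving. Then
\begin{equation}\label{cross}
|\<G_{i,n},(G_{l,n}^*)^\psi\>|\leq2\theta,
\end{equation}
and there is a number $0\leq q\leq1/k$ such that
\begin{equation}\label{pin}
\<G_{i,n},G_{l,n}^\psi\>\leq q+2\theta,\qquad\<H_{i,n},H_{l,n}^\psi\>\geq4q-3/k.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$ from $v,z,j$, put $N=N(n)$, and write $u',z',j'$ for the compositions of $u,z,j$ with $\psi$. By (\ref{sizes}) we have $(3+k^2)n/N\leq\theta^2$.

The integrand in (\ref{cross}) has the form $v(z(x),j(y))\,w(\pi(x),y)$, where $|w|\leq1$ and $\pi=(u,u',j')$ takes at most $k^2n$ values. Let $\tilde x$ be a copy of $x$ that has the same value of $\pi$ and is conditionally independent of $x$ given this value. Averaging first over the level sets of $\pi$ and then using Cauchy--Schwarz, we get
$$|\<G_{i,n},(G_{l,n}^*)^\psi\>|^2\leq\E_{x,\tilde x}\,\frac1n\sum_{r=1}^nv(z(x),r)v(z(\tilde x),r).$$
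The probability that $z(x)=z(\tilde x)$ is
$$\sum_X\sum_{\zeta\in Z_n}\frac{\mu(X\cap\{z=\zeta\})^2}{\mu(X)}\leq\frac{k^2n}{N},$$
where $X$ runs over the level sets of $\pi$ of positive measure. By (\ref{rigid}) with $\sigma={\rm id}$ and $\tau=1$, the expectation above is at most $\theta^2+(3+k^2)n/N\leq2\theta^2$. This proves (\ref{cross}).

Let $D$ be the set of pairs $(x,y)\in D_i$ with $(\psi(x),\psi(y))\in D_l$. It is symmetric, its measure $p$ is at most $1/k$, and both integrands in (\ref{pin}) vanish outside it. Let $q$ be the measure of $\{(x,y)\in D:z(x)=z'(x)\}$. By symmetry, the part of $D$ where both $z(x)=z'(x)$ and $z(y)=z'(y)$ has measure at least $2q-p$. On this part the pointwise product of $H_{i,n}$ and $H_{l,n}^\psi$ is $1$, and on the rest of $D$ it is at least $-1$. Therefore
$$\<H_{i,n},H_{l,n}^\psi\>\geq2(2q-p)-p\geq4q-3/k.$$

The pairs with $z(x)=z'(x)$ contribute at most $q$ to $\<G_{i,n},G_{l,n}^\psi\>$. We split the other pairs into $k^2$ classes according to the value $(a,a')$ of $(u(x),u'(x))$. Fix a class, and let $w(y)$ be the indicator of the event $u(y)=i-a$, $u'(y)=l-a'$. The contribution of the class is at most
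\begin{equation}\label{class}
\E_x\,1_{z(x)\neq z'(x)}\,\bigl|\E_y\,w(y)\,v(z(x),j(y))\,v(z'(x),j'(y))\bigr|.
\end{equation}
For each $r\in[n]$ choose $y_r$ uniformly from $\{j=r\}$. Put $\sigma(r)=j'(y_r)$, and let $\tau(r)$ be a random sign with conditional mean $w(y_r)$. The law of $(\sigma,\tau)$ does not depend on $x$, and the inner expectation in (\ref{class}) equals
$$\E_{\sigma,\tau}\,\frac1n\sum_{r=1}^n\tau(r)v(z(x),r)v(z'(x),\sigma(r)).$$
Move $\E_{\sigma,\tau}$ outside by the triangle inequality and apply (\ref{rigid}) to each pair $(\sigma,\tau)$. Since $z(x)$ is uniform, (\ref{class}) is at most $\theta^2+3n/N\leq2\theta^2$. The $k^2$ classes together contribute at most $2k^2\theta^2\leq2\theta$.
\end{proof}

For a sequence ${\bf n}=(n_1<n_2<\dots<n_k)$ in $\N$ let
$$M_{\bf n}=\sum_{i=1}^k\Bigl((1-\beta)H_{i,n_i}+\frac\beta2\,G_{i,n_i}+\frac\beta2\,G_{i,n_i}^*\Bigr).$$
The sets $D_i$ are disjoint, so $M_{\bf n}\in\M$. Let $C_{k,\beta}$ be the closed convex hull of the kernels $M_{\bf n}^\psi$, taken over all ${\bf n}$ and all measure preserving $\psi$. This is an admissible set. Its essential property is a linear inequality.

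\begin{proposition}[Marker inequality]\label{key}
Let $M=M_{\bf n}$, $H=H_{i,n_i}$ and $G=G_{i,n_i}$ for some $1\leq i\leq k$. Then every $W\in C_{k,\beta}$ satisfies
$$\<H,W\>+\frac8\beta\,\<G,M-W\>\geq\frac{1-\beta}{k}-\frac{34k\theta}{\beta}.$$
\end{proposition}

\begin{proof}
The left side is a continuous affine function of $W$, so we may assume that $W=M_{\bf m}^\psi$. The coefficients of the blocks in $M_{\bf m}$ are non negative and add up to $k$. We claim that for some $0\leq q\leq1/k$,
\begin{equation}\label{two}
\<G,W\>\leq\frac\beta2\,q+2k\theta,\qquad\<H,W\>\geq\frac{1-\beta}k-4\Bigl(\frac1k-q\Bigr)-2k\theta.
\end{equation}
If $n_i$ does not occur in ${\bf m}$ then no block of $M_{\bf m}$ has the size of $G$ or $H$, and (\ref{two}) holds with $q=0$ by lemma \ref{blocks}. If $n_i=m_l$ then we apply lemma \ref{same} to the pairs of blocks of equal size and lemma \ref{blocks} to all other pairs. This gives (\ref{two}), because $(1-\beta)(4q-3/k)\geq(1-\beta)/k-4(1/k-q)$.

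In the same way, $\|G\|_2^2=1/k$, (\ref{cross}) and lemma \ref{blocks} give $\<G,M\>\geq\beta/(2k)-2k\theta$. Hence
$$\frac8\beta\,\<G,M-W\>\geq4\Bigl(\frac1k-q\Bigr)-\frac{32k\theta}\beta.$$
Adding this to the second inequality of (\ref{two}) completes the proof.
\end{proof}

\subsection{Optimality of the bound}

We will use Grothendieck's inequality, whose constant is less than $2$ by \cite{Kr}, in the following form. If $f,g:V\to\mathbb{R}^m$ are measurable maps with finitely many values and $R$ is a real kernel, then
$$|\E_{x,y}\,R(x,y)\,f(x)\cdot g(y)|\leq2\,\|R\|_\square\,\max_x|f(x)|\,\max_y|g(y)|.$$
The value $G_{i,n}(x,y)$ is the scalar product of the vectors $e_{u(x)}\otimes v_n(z_n(x),\cdot)$ and $e_{i-u(y)}\otimes e_{j_n(y)}$ in $\mathbb{R}^k\otimes\mathbb{R}^n$. Their lengths are $\sqrt n$ and $1$, so
\begin{equation}\label{groth}
|\<G_{i,n},R\>|\leq2\sqrt n\,\|R\|_\square.
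\end{equation}

\begin{theorem}[Tower type lower bound]\label{lower}
Let $k\geq1$, $0<\beta\leq1/4$ and $c=(\beta^2/(100k^2))^{15}$. Let $F$ be an error function with $F(1)\leq c$. Assume one of the following conditions.
\begin{enumerate}
\item $\epsilon\sqrt k<1-2\beta$, and $F(\lambda)\leq\lambda$ for all $\lambda$.
\item $\epsilon\sqrt k<1/66$ and $\beta=1/4$.
\end{enumerate}
Then $\delta(F,\epsilon,C_{k,\beta})\leq\Phi_c^k(1)$.
\end{theorem}

Note that the set $C_{k,\beta}$ does not depend on $F$. Note also that the theorem concerns the weaker requirements of \cite{Sz}: the remainder is measured in the cut norm, and no symmetry is asked for.

\begin{proof}
We have $c=\theta^{15}$. Put $a=\theta^{12}$, $\lambda_i=\Phi_a^i(1)$ and $t_i=F_*(\lambda_{i-1})$. Then $t_i\leq\theta^{15}$ and
\begin{equation}\label{decay}
t_{i+1}\leq\lambda_i=\exp(-a/t_i^2)\leq t_i^2/a\leq\theta^3t_i\leq t_i/Q.
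\end{equation}
Let $n_i$ be the largest even power of $Q$ with $\sqrt{n_i}\,t_i\leq\theta$. Then $n_i\geq\theta^6/(4t_i^2)\geq\theta^{-8}$, so $n_i\in\N$. By (\ref{decay}) we have $n_1<\dots<n_k$. By (\ref{sizes}) and $\theta\leq1/16$,
\begin{equation}\label{deep}
N(n_i)\geq\exp\bigl(\theta^{10}/(64t_i^2)\bigr)\geq\lambda_i^{-4}.
\end{equation}

Let $M=M_{\bf n}$. Since $\lambda_k\leq\Phi_c^k(1)$, it is enough to show that $M$ has no $(F,\epsilon)$-decomposition at a level $\lambda\geq\lambda_k$ with $W=S+E\in C_{k,\beta}$. Suppose that it has one. The kernels $M,S,W$ are real, and hence so are $E$ and $R$. Choose $1\leq i\leq k$ with $\lambda_i\leq\lambda\leq\lambda_{i-1}$, and put $H=H_{i,n_i}$ and $G=G_{i,n_i}$. By (\ref{trunc}), lemma \ref{blocks} and (\ref{deep}),
$$\<H,W\>\leq\frac{\|H\|_\op}{\lambda}+\epsilon\|H\|_2\leq\lambda_i+\frac\epsilon{\sqrt k}\leq\theta+\frac\epsilon{\sqrt k}.$$

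Next we estimate $\<G,M-W\>=\<G,R\>$. If $t_i=F(\lambda_{i-1})$, which is always the case under the first condition, then $\|R\|_\square\leq t_i$ and (\ref{groth}) gives $\<G,R\>\leq2\theta$. Otherwise $t_i=\lambda_{i-1}\geq\lambda$, and
$$\<G,R\>=\<G,M-S\>-\<G,E\>\leq\|G\|_\tr\,\lambda+\frac\epsilon{\sqrt k}\leq\theta+\frac\epsilon{\sqrt k}.$$
Let $\kappa=1$ under the first condition and $\kappa=1+8/\beta=33$ under the second. Proposition \ref{key} yields
$$\frac{\kappa\epsilon}{\sqrt k}\geq\frac{1-\beta}k-\frac{34k\theta}\beta-\theta-\frac{16\theta}\beta\geq\frac{1-\beta}k-\frac{51k\theta}\beta\geq\frac{1-2\beta}k.$$
So $\epsilon\sqrt k\geq(1-2\beta)/\kappa$, which is a contradiction in both cases.
\end{proof}

Taking $k=\lfloor\epsilon^{-2}\rfloor$ in theorem \ref{upper}, and $k=\lceil\epsilon^{-2}\rceil-1$ with a small enough $\beta$ in theorem \ref{lower}, we obtain the estimate announced in the introduction.

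\begin{corollary}[Optimal bound]
For every $0<\epsilon<1$ there are $A,c>0$ such that every error function with $F(\lambda)\leq\min(\lambda,c)$ satisfies
$$\Phi_A^{\lfloor\epsilon^{-2}\rfloor}(1)\leq\delta(F,\epsilon)\leq\Phi_c^{\lceil\epsilon^{-2}\rceil-1}(1).$$
\end{corollary}

If we give up one iteration on each side then $A$ and $1/c$ become polynomial in $1/\epsilon$. This determines the tower height. Let $\log^*x$ be the number of times the logarithm has to be applied to $x$ to reach a value at most $1$.

\begin{corollary}[Tower height]
Fix $r\geq121$ and $b\geq0$, and let $F(\lambda)=\epsilon^r\lambda^b$. As $\epsilon\to0$,
$$\log^*\frac1{\delta(F,\epsilon)}=\begin{cases}\epsilon^{-2}+O(\log^*(1/\epsilon))&\text{if }b\geq1,\\ \Theta(\epsilon^{-2})&\text{if }0\leq b<1.\end{cases}$$
\end{corollary}

\begin{proof}
Apply theorem \ref{upper} with $k=\lfloor\epsilon^{-2}\rfloor+1$. Then $(k+1)^{-1/2}\leq\epsilon(1-\epsilon^2/4)$, so $A\leq720\epsilon^{-6}$. The numbers $x_i=1/\Phi_A^i(1)$ satisfy $x_{i+1}\leq\exp(Kx_i^p)$ with $K=720\epsilon^{-6-2r}$ and $p=2\max(b,1)$. For $y_i=2pKx_i^p$ this gives $y_{i+1}\leq2pKe^{y_i/2}\leq e^{y_i}$. Hence $\log^*x_k\leq k+\log^*(2pK)$, which is the upper bound in both cases.

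For $b\geq1$ apply the first case of theorem \ref{lower} with $k=\lceil\epsilon^{-2}\rceil-2$ and $\beta=\epsilon^2/4$. For $b<1$ apply the second case with $k=\lfloor\epsilon^{-2}/5000\rfloor$. In both cases $c\geq(\epsilon^8/1600)^{15}\geq F(1)$ when $\epsilon$ is small. Then $F_*(\lambda)^2\leq c\lambda$, so $1/\Phi_c(\lambda)\geq e^{1/\lambda}$. It follows that $\log^*(1/\delta(F,\epsilon))\geq k$.
\end{proof}

\subsection{Unit ball vs. admissible sets}

For $C=\M$ the only constraint on $S+E$ is a pointwise one, and we need a different way to force a Hadamard layer into it. We say that a real kernel $P$ has {\it weight} at most $K$ if it is a finite linear combination of indicators of rectangles $X\times Y$ whose coefficients have absolute sum at most $K$. Then $|\<P,R\>|\leq K\|R\|_\square$. Weight is submultiplicative under pointwise products.

\begin{lemma}\label{margin}
Let $M\in\M$ be real and let $D\subseteq V\times V$ be measurable. Let $P$ and $H$ be real kernels vanishing outside $D$, where $|H|\leq1$ and $P$ has weight at most $K$. Assume that $|P|\geq1$ and $M={\rm sign}(P)$ on $D$. If $M$ has an $(F,\epsilon)$-decomposition at level $\lambda$ with $S+E\in\M$, then
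$$\<H,M\>\leq\|H\|_\op/\lambda+\epsilon\|H\|_2+KF(\lambda).$$
\end{lemma}

\begin{proof}
On $D$ we have $M\cdot\re R=1-M\cdot\re(S+E)\geq0$ pointwise, and so $|\re R|\leq P\cdot\re R$ there. Hence $\re\<H,R\>\leq\re\<P,R\>\leq KF(\lambda)$. The terms $\<H,S\>$ and $\<H,E\>$ are bounded by (\ref{trunc}) and Cauchy--Schwarz.
\end{proof}

We combine this with the approximation of the parity of $d$ bits by the sign of a polynomial of degree $O(\sqrt d)$, as in Aspnes, Beigel, Furst and Rudich \cite{ABFR}.

\begin{theorem}[Lower bound for the unit ball]\label{ball}
Let $0<\epsilon<1$ and $k=\lceil\epsilon^{-2}\rceil-1$. There are $c,\gamma_0>0$ depending only on $\epsilon$ such that every error function with $F(1)\leq\gamma_0$ satisfies $\delta(F,\epsilon,\M)\leq\Psi^k(1)$, where
$$\Psi(\lambda)=\exp\left(-c\Bigl(\frac{\log(1/F(\lambda))}{\log\log(1/F(\lambda))}\Bigr)^2\right).$$
\end{theorem}

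\begin{proof}
Put $\beta=(1-\epsilon\sqrt k)/4$, $c=\beta^2/1000$ and $\lambda_i=\Psi^i(1)$. For $1\leq i\leq k$ let
$$t_i=F(\lambda_{i-1}),\qquad L_i=\log(1/t_i),\qquad d_i=\Bigl\lfloor\Bigl(\frac{\beta L_i}{10\log L_i}\Bigr)^2\Bigr\rfloor.$$
If $\gamma_0$ is small enough then $4d_i\leq L_i^2$ and $d_i\geq\beta^2(L_i/\log L_i)^2/150$, and we have
\begin{equation}\label{par}
(4d_i)^{2\sqrt{d_i}/\beta}\,t_i\leq\sqrt{t_i}\leq\beta/k^2,\qquad2^{-d_i/2}/\lambda_i\leq2^{-d_i/4}\leq\beta/k.
\end{equation}

Take independent uniform variables $u:V\to\mathbb{Z}_k$ and $z_i:V\to\{0,1\}^{d_i}$, and define $D_i$ as before. The integer scalar product $s_i(x,y)=z_i(x)\cdot z_i(y)$ is binomial with parameters $d_i$ and $1/4$, and it is independent of $D_i$. Let $\{a_i,\dots,b_i\}$ be the set of integers in $[0,d_i]$ within distance $\sqrt{d_i}/\beta$ of $d_i/4$. By Chebyshev's inequality $s_i$ lies in this set with probability at least $1-\beta/2$. Define pointwise
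$$P_i=1_{D_i}\,(-1)^{a_i}\prod_{r=a_i}^{b_i-1}(2r+1-2s_i),\qquad H_i=1_{D_i}\,(-1)^{s_i},\qquad M=\sum_{i=1}^k{\rm sign}(P_i),$$
where ${\rm sign}(0)=0$. Every factor in the product takes odd integer values and has weight at most $4d_i$. So $|P_i|\geq1$ on $D_i$, and the weight of $P_i$ is at most $k(4d_i)^{2\sqrt{d_i}/\beta}$. When $a_i\leq s_i\leq b_i$, exactly $s_i-a_i$ factors are negative, and so ${\rm sign}(P_i)=H_i$. Thus $M\in\M$ and $\<H_i,M\>\geq(1-\beta)/k$. As in lemma \ref{blocks}, $\|H_i\|_\op\leq2^{-d_i/2}$.

Suppose that $M$ has an $(F,\epsilon)$-decomposition at a level $\lambda\geq\lambda_k$ with $S+E\in\M$. Let $i\geq1$ be the first index with $\lambda\geq\lambda_i$. Then $\lambda\leq\lambda_{i-1}$, so $F(\lambda)\leq t_i$. Lemma \ref{margin} and (\ref{par}) give
$$\frac{1-\beta}k\leq\frac\beta k+\frac\epsilon{\sqrt k}+\frac\beta k.$$
This contradicts $\epsilon\sqrt k=1-4\beta$.
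\end{proof}

To compare the three forms of the lemma, fix $\epsilon$ with $k<\epsilon^{-2}<k+1$, take $F(\lambda)=\gamma\lambda$ and let $\gamma\to0$. With no condition on $S+E$, the pigeonhole principle gives a level at least $\gamma^k$. With the condition $\|S+E\|_\infty\leq1$, theorem \ref{ball} gives
$$\delta(F,\epsilon,\M)\leq\exp\bigl(-(\log(1/\gamma))^{2^k-o(1)}\bigr).$$
In the convex form, $1/\delta(F,\epsilon)$ is a $k$ times iterated exponential of $\Theta(\gamma^{-2})$.

For the unit ball the loss in one iteration is therefore at least quasi-polynomial and at most exponential. The next proposition indicates why it would be hard to prove that it is quasi-polynomial.

\begin{proposition}
Let $P$ be a real $2^d\times2^d$ matrix of weight at most $K$ with $|P|\geq1$. Assume that ${\rm sign}(P)$ agrees with the Hadamard matrix $((-1)^{z\cdot z'})$ in at least three quarters of the entries. Then for $F(\lambda)=\lambda/(20K)$ we have $\delta(F,1/10,\M)\leq10\cdot2^{-d/2}$.
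\end{proposition}

\begin{proof}
Divide $[0,1]$ into two halves, and each half into $2^d$ equal intervals. Put $P$ and its transpose on the two off diagonal squares, and $0$ elsewhere. This kernel has weight at most $2K$. Let $M$ be its sign, and let $H$ be obtained from the Hadamard matrix in the same way. Then $\<H,M\>\geq1/4$, $\|H\|_\op=2^{-d/2}/2$ and $\|H\|_2\leq1$. By lemma \ref{margin}, every possible level satisfies $1/4\leq2^{-d/2}/(2\lambda)+1/10+1/10$.
\end{proof}

So a bound $\delta(F,1/10,\M)\geq\exp(-(\log(1/\gamma))^{O(1)})$ for $F(\lambda)=\gamma\lambda$ would force $\log K\geq d^{\Omega(1)}$ for every such $P$. This is rigidity of the Hadamard matrix for margin complexity, in the sense of Linial and Shraibman. It would place the inner product function outside the polynomial hierarchy of communication complexity (see \cite{LS,Wu}). To our knowledge this is open; see \cite{Al} for the present state of the analogous problem for rank.

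\begin{question}
Let $F(\lambda)=\epsilon^r\lambda$ with a large constant $r$. Is $1/\delta(F,\epsilon,\M)$ bounded by a fixed number of exponentials of $1/\epsilon$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Al} J. Alman, Superlogarithmic-rank matrix rigidity for the Walsh--Hadamard transform, arXiv:2608.06592.

\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich, M. Szegedy, Efficient testing of large graphs, Combinatorica 20 (2000).

\bibitem{ABFR} J. Aspnes, R. Beigel, M. Furst, S. Rudich, The expressive power of voting polynomials, Combinatorica 14 (1994).

\bibitem{Br} J. R. Brown, Approximation theorems for Markov operators, Pacific J. Math. 16 (1966).

\bibitem{CF} D. Conlon, J. Fox, Bounds for graph regularity and removal lemmas, Geom. Funct. Anal. 22 (2012).

\bibitem{DGHRR} M. Dole\v{z}al, J. Greb\'ik, J. Hladk\'y, I. Rocha, V. Rozho\v{n}, Relating the cut distance and the weak* topology for graphons, arXiv:1806.07368.

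\bibitem{EM} A. El Alaoui, A. Montanari, An information-theoretic view of stochastic localization, arXiv:2109.00709.

\bibitem{El} R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, Probab. Theory Related Fields 176 (2020).

\bibitem{FL} J. Fox, L. M. Lov\'asz, A tight lower bound for Szemer\'edi's regularity lemma, Combinatorica 37 (2017); arXiv:1403.1768.

\bibitem{Gow} W. T. Gowers, Lower bounds of tower type for Szemer\'edi's uniformity lemma, Geom. Funct. Anal. 7 (1997).

\bibitem{Kr} J.-L. Krivine, Constantes de Grothendieck et fonctions de type positif sur les sph\`eres, Adv. Math. 31 (1979).

\bibitem{LS} N. Linial, A. Shraibman, Learning complexity vs communication complexity, Combin. Probab. Comput. 18 (2009).

\bibitem{LSz} L. Lov\'asz, B. Szegedy, Szemer\'edi's lemma for the analyst, Geom. Funct. Anal. 17 (2007).

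\bibitem{Sz} B. Szegedy, Limits of kernel operators and the spectral regularity lemma, European J. Combin. 32 (2011); arXiv:1003.5588.

\bibitem{Tao1} T. Tao, The ergodic and combinatorial approaches to Szemer\'edi's theorem, arXiv:math/0604456.

\bibitem{Tao2} T. Tao, The spectral proof of the Szemer\'edi regularity lemma, blog post, December 2012.

\bibitem{Wu} H. Wunderlich, A note on a problem in communication complexity, arXiv:1205.0903.

\end{thebibliography}

\end{document}
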